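\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\ECT}{\mathrm{ECT}}
\newcommand{\dk}{\,\mathrm{d}\chi}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Dinf}{\D^b_{\R c}(\kk_{\V_\infty})}
\newcommand{\one}{\mathbf{1}}

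\begin{document}

\title{The Sheaf-Function Correspondence up to Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkouk proved that a pseudo-metric on constructible functions which is controlled by the convolution distance between sheaves cannot separate two compactly supported functions with the same Euler integral. He conjectured the same for functions constructible up to infinity. We show that the conjecture fails in every dimension, and we find the complete obstruction: two functions cannot be separated if and only if they have the same Euler integral and their Euler characteristic transforms are at bounded $L^1$ distance, uniformly in the direction. We then prove an exact quantitative form of this result, which is new already for compact supports. The distance between the transforms is the infimum, over all sheaves lifting the two functions, of the convolution distance multiplied by the size of the barcodes. It is therefore the largest metric that satisfies a stability estimate linear in this size, and no sublinear estimate is possible. We also determine which finitely encoded persistence modules can be separated by continuous additive invariants.
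\end{abstract}

\maketitle

\section{Introduction}

The local Euler characteristic turns a constructible sheaf $F$ on a real vector space $\V$ into a constructible function $\chi(F)$, and every additive invariant of $F$ factors through it \cite[Section 9.7]{KS90}. Sheaves on $\V$ are compared by the convolution distance $d_C$ of Kashiwara and Schapira \cite{KS18}, the counterpart of the interleaving distance of Topological Data Analysis (TDA). One would like to know how much of $\chi(F)$ is stable under perturbations of $F$ that are small for $d_C$.

For compact supports, Berkouk \cite[Theorem 3.11]{Ber23} showed that only the Euler integral is stable: a pseudo-metric on constructible functions that is dominated by $d_C$ vanishes on any two compactly supported functions with the same integral. Related one-dimensional results are due to Biran, Cornea and Zhang \cite{BCZ}. Many sheaves of interest, such as those coming from sublevel set filtrations, do not have compact support. They are instead constructible up to infinity in the sense of Schapira \cite{Sch20}, and Berkouk conjectured that his theorem extends to this class \cite[Section 5]{Ber23}.

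In this paper we settle the conjecture. It is false (Example \ref{ex:rays}), and the correct statement involves the Euler Characteristic Transform (ECT) of \cite{TMB14}. For a Euclidean norm, put
\[
\Delta(\varphi,\psi)=\sup_{|\xi|=1}\int_\R\Big|\int_{\{\xi\cdot x\le t\}}(\varphi-\psi)\dk\Big|\dt
\]
if $\varphi$ and $\psi$ have the same Euler integral, and $\Delta(\varphi,\psi)=+\infty$ otherwise. Our main result (Theorem \ref{th:main}) is that a pseudo-metric on functions constructible up to infinity is dominated by $d_C$ if and only if it vanishes on every pair with $\Delta(\varphi,\psi)<+\infty$. For compact supports, this finiteness is just equality of the integrals. We also give geometric generators for the resulting equivalence relation, and we compute the quotient group. It is $\Z^3$ in dimension one and has uncountable rank in higher dimensions.

The value of $\Delta$ has a meaning as well. Let $\nu(F)$ be the largest number of finite endpoints in the barcode of $F$ with respect to a linear form. We prove (Theorem \ref{th:exact}) that
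\[
\Delta(\varphi,\psi)=\inf\big\{(\nu(F)+\nu(G))\,d_C(F,G)\ \big|\ \chi(F)=\varphi,\ \chi(G)=\psi,\ d_C(F,G)<+\infty\big\},
\]
and that compactly supported sheaves suffice when $\varphi$ and $\psi$ have compact support. This contains Berkouk's theorem and locates the exact point where it stops: the sheaf-function correspondence is stable with a constant that grows linearly in $\nu$, the metric $\Delta$ is universal for this property, and no slower growth is possible (Corollary \ref{cor:universal}). These results hold for every norm and every coefficient field. In Section \ref{sec:tda} we prove analogous classification results for multi-parameter persistence modules.

Several ingredients come from earlier work. Cutting a sheaf into thin slices without changing its Euler characteristic is the idea behind the $\varepsilon$-flags of \cite{Ber23}. We cut on the other side of the ECT, and return by Schapira's inversion formula \cite{Sch95}, in the form given in \cite{GLM18,CMT18} and, without compact supports, by Ji \cite{Ji23}. That the Radon transform of sheaves \cite{Gao17} turns convolution into translation is the basis of Takiwaki's isometry theorem \cite{Tak25}; see also the projected barcodes of \cite{BP22}. The supremum of $L^1$ distances between Euler curves is used in \cite{MB23}, and upper bounds for such distances in terms of barcodes are standard \cite{CMT18,MOS19,DG22}. To our knowledge, the classification and the matching lower bound are new.

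\section{Sheaves and Constructible Functions}

We fix a field $\kk$, an integer $n\ge1$, and an arbitrary norm $\|\cdot\|$ on $\V=\R^n$, with closed balls $B(x,r)$. We write $\xi\cdot x$ and $|x|$ for the standard inner product and its norm, $\Sp=\{|\xi|=1\}$ for the unit sphere, and $\|\xi\|_*=\max_{\|x\|\le1}\xi\cdot x$. Our reference for sheaves is \cite{KS90}.

\subsection{Constructibility up to infinity}

A subset of $\R^m$ is \emph{definable} if it is subanalytic in the projective space $\mathbb P^m(\R)$. A map is definable if its graph is. Definable sets form an o-minimal structure \cite{DM96}, so the cell decomposition theorem applies \cite[Chapter 3]{vdD98}. We use it in the following form. Given finitely many definable subsets of $X\times\R$, there is a finite partition of $X$ into cells $C$, and there are continuous definable functions $\zeta_1<\dots<\zeta_q$ on each $C$, such that each given set is a union of graphs of the $\zeta_j$ and of open regions cut out by these graphs in the cylinders $C\times\R$. Cells are definable, locally closed, and homeomorphic to Euclidean spaces.

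\begin{definition}[\cite{Sch20}]
Let $X$ be a product of Euclidean spaces and spheres. A function $X\to\Z$ is \emph{constructible up to infinity} if it is definable. An object of $\D^b(\kk_X)$ is \emph{constructible up to infinity} if its cohomology sheaves are locally constant of finite rank on each member of a finite definable partition of $X$. We write $\CF(X_\infty)$ and $\D^b_{\R c}(\kk_{X_\infty})$ for the resulting group and category.
\end{definition}

Constructible functions and sheaves with compact support are constructible up to infinity. The categories $\D^b_{\R c}(\kk_{X_\infty})$ are preserved by tensor products, and by $f^{-1}$ and $\Rr f_!$ for every definable analytic map $f$, proper or not \cite[Section 3]{Sch20}.

The local Euler characteristic of $F$ is $\chi(F)(x)=\sum_j(-1)^j\dim\Ho^j(F)_x$. We call $F$ a \emph{lift} of $\chi(F)$. Every $\varphi\in\CF(X_\infty)$ has a lift, namely a finite direct sum of shifts of sheaves $\kk_C$ with $C$ a cell, and this lift has compact support if $\varphi$ does.

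The Euler integral is the additive map given on cells by $\int1_C\dk=(-1)^{\dim C}$. It satisfies Fubini's theorem for definable maps \cite[Chapter 4]{vdD98}. For $Z$ definable and locally closed, a decomposition into cells gives, in any characteristic,
\begin{equation}\label{eq:index}
\sum_j(-1)^j\dim\Ho^j_c(Z;F)=\int_Z\chi(F)\dk .
\end{equation}

By a \emph{half-open} interval we mean $[a,b)$ or $(a,b]$, where the open end may be infinite. If $F$ has locally constant cohomology on a half-open interval $J$, then
\begin{equation}\label{eq:halfopen}
\Rr\Gamma_c(J;F)\simeq0 .
\end{equation}
In particular $\int1_J\dk=0$. This has the following consequence.

\begin{lemma}\label{lem:rc}
Let $Y$ be a definable set, and let $f:Y\to\R$ and $\theta:Y\to\Z$ be definable. Then $t\mapsto\int_{\{f\le t\}}\theta\dk$ is right-continuous and vanishes for $t\ll0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, it is the Euler integral over $(-\infty,t]$ of a step function with finitely many steps. This step function is constant on $(t,t']$ for $t'$ close to $t$, and on $(-\infty,t]$ for $t\ll0$.
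\end{proof}

\subsection{Convolution distance}

Following \cite{KS18}, put $F\star G=\Rr s_!(F\boxtimes G)$, where $s(x,y)=x+y$, and put $K_r=\kk_{B(0,r)}$ for $r\ge0$. Then $K_r\star K_{r'}\simeq K_{r+r'}$, and the restriction $K_r\to K_0$ induces a morphism $\tau^F_r:K_r\star F\to F$.

\begin{definition}
The objects $F,G\in\D^b(\kk_\V)$ are \emph{$\varepsilon$-isomorphic} if there are $f:K_\varepsilon\star F\to G$ and $g:K_\varepsilon\star G\to F$ with $g\circ(K_\varepsilon\star f)=\tau^F_{2\varepsilon}$ and $f\circ(K_\varepsilon\star g)=\tau^G_{2\varepsilon}$. The infimum of such $\varepsilon$ is the \emph{convolution distance} $d_C(F,G)\in[0,+\infty]$. We call $E$ \emph{$\varepsilon$-small} if $\tau^E_{2\varepsilon}=0$.
\end{definition}

Shifts and finite direct sums of $\varepsilon$-small objects are $\varepsilon$-small. If $E$ is $\varepsilon$-small, then $d_C(G\oplus E,G)\le\varepsilon$ for every $G$.

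A morphism in the derived category can vanish on all stalks without being zero. We will therefore prove smallness by means of the next criterion.

\begin{lemma}\label{lem:small}
Let $T$ be a point or the sphere $\Sp$, let $p:\V\times T\to\V$ be the projection, and let $Z\subset\V\times T$ be locally closed, with slices $Z_u\subset\V$ for $u\in T$. Let $I=-I$ be a nonempty compact convex subset of $\V$. Assume that for all $(x,u)$ the complex $\Rr\Gamma_c((x+I)\cap Z_u;\kk)$ is concentrated in degree $0$, and that it vanishes when $x\in Z_u$.

Then, for $E=\Rr p_!\kk_Z$, the morphism $\kk_I\star E\to E$ induced by $\kk_I\to\kk_{\{0\}}$ is zero. If $I\subset B(0,2\varepsilon)$, then $E$ is $\varepsilon$-small.
\end{lemma}

\begin{proof}
Convolution in the variable $x$ commutes with $\Rr p_!$, so it is enough to show that $\kk_I\star\kk_Z\to\kk_Z$ is zero on $\V\times T$. By base change, the stalk of the source at $(x,u)$ is the complex in the statement. Both objects are thus in degree $0$, and the morphism is an ordinary morphism of sheaves. At every point one of the two stalks vanishes, so the morphism is zero. Finally, $K_{2\varepsilon}\to\kk_{\{0\}}$ factors through $\kk_I$ when $I\subset B(0,2\varepsilon)$.
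\end{proof}

The lemma applies in particular with $I=[-L,L]v$, for a vector $v\neq0$, whenever each nonempty set $\{y\in\R\mid x+yv\in Z_u\}$ is a half-open interval of length at most $L$. Indeed, such an interval meets a compact interval in a set that is empty, compact or half-open, and it lies within distance $L$ of each of its points.

\subsection{Euler characteristic transform and barcodes}

For $\varphi\in\CF(\V_\infty)$ and $\theta\in\CF((\Sp\times\R)_\infty)$, set
\[
\ECT(\varphi)(\xi,t)=\int_{\{\xi\cdot x\le t\}}\varphi\dk,\qquad
\mathscr I(\theta)(x)=(-1)^{n-1}\int_\Sp\theta(\xi,\xi\cdot x)\dk(\xi).
\]
We write $\theta_\xi=\theta(\xi,\cdot)$. Let $\mathscr E$ be the group of those $\theta$ for which every $\theta_\xi$ is right-continuous and vanishes near $-\infty$. By Lemma \ref{lem:rc}, the ECT takes values in $\mathscr E$.

\begin{proposition}[\cite{Sch95,GLM18,Ji23}]\label{p:inversion}
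For $\varphi\in\CF(\V_\infty)$, one has
\[\mathscr I(\ECT(\varphi))=\varphi+(-1)^{n-1}\int\varphi\dk.\]
\end{proposition}

\begin{proof}
The set $\{\xi\in\Sp\mid\xi\cdot y\le\xi\cdot x\}$ is a closed hemisphere if $y\ne x$, and is $\Sp$ if $y=x$. Its Euler characteristic is $1$ in the first case and $1+(-1)^{n-1}$ in the second. Apply Fubini's theorem.
\end{proof}

For $F\in\Dinf$ and $\xi\in\Sp$, consider the graded vector spaces
\[
M^\xi_t(F)=\Ho^*_c(\{x\mid\xi\cdot x\le t\};F).
\]
With the restriction maps $M^\xi_{t'}(F)\to M^\xi_t(F)$ for $t\le t'$, they form a one-parameter persistence module $M^\xi(F)$. By \eqref{eq:index}, its Euler characteristic at $t$ is $\ECT(\chi(F))(\xi,t)$.

\begin{lemma}\label{lem:finite}
The module $M^\xi(F)$ is a finite direct sum of interval modules, and their number is bounded independently of $\xi$.
\end{lemma}

\begin{proof}
Let $q(x,\xi)=(\xi,\xi\cdot x)$ and $H=\Rr q_!(F\boxtimes\kk_\Sp)$. This object is constructible up to infinity. If $H_\xi$ is its restriction to $\{\xi\}\times\R$, then $M_t^\xi(F)=\Ho^*_c((-\infty,t];H_\xi)$. By cell decomposition there is an $m$, independent of $\xi$, such that $H_\xi$ has locally constant cohomology outside at most $m$ points and has stalks of total dimension at most $m$. Hence $\dim M^\xi_t(F)\le m(2m+2)$. By \eqref{eq:halfopen}, the module vanishes below all these points, and $M^\xi_{t'}(F)\to M^\xi_t(F)$ is an isomorphism when $(t,t']$ contains none of them. The claim follows from the interval decomposition of finite sequences of linear maps.
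\end{proof}

\begin{definition}
Let $\nu_\xi(F)$ be the number of finite endpoints of the bars of $M^\xi(F)$, counted with multiplicity and in all degrees. Let $\nu(F)=\max_{\xi\in\Sp}\nu_\xi(F)$.
\end{definition}

The numbers $\nu_\xi$ are additive under direct sums and invariant under shifts. We will use the following standard count.

\begin{lemma}\label{lem:count}
Let $M$ and $M'$ be one-parameter persistence modules with finite barcodes, having $e$ and $e'$ finite endpoints. Let $\rho\ge0$. Assume that for every $t$ the structure map of $M$ between $t-\rho$ and $t+\rho$ factors through $M'_t$, and likewise with $M$ and $M'$ exchanged. Then
\[
\int_\R|\dim M_t-\dim M'_t|\dt\le\rho\,(e+e').
\]
\end{lemma}

\begin{proof}
The dimension of $M'_t$ is at least the number of bars of $M$ containing $[t-\rho,t+\rho]$. So $\dim M_t-\dim M'_t$ is at most the number of bars of $M$ that contain $t$ but not $[t-\rho,t+\rho]$. For a given bar, the set of such $t$ has measure at most $\rho$ times its number of finite endpoints. The positive part of $\dim M_t-\dim M'_t$ therefore has integral at most $\rho e$. The negative part is treated symmetrically.
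\end{proof}

\section{Main result}

A \emph{pseudo-extended metric} is a symmetric function with values in $[0,+\infty]$ that vanishes on the diagonal and satisfies the triangle inequality. A sequence of complexes is \emph{uniformly bounded} if their cohomology lies in a fixed finite range of degrees. The next definition is \cite[Definition 3.2]{Ber23}, with compact support replaced by constructibility up to infinity.

\begin{definition}\label{def:dom}
A pseudo-extended metric $\delta$ on $\CF(\V_\infty)$ is \emph{$d_C$-dominated} if, for every $F\in\Dinf$ and every uniformly bounded sequence $(F_k)$ in $\Dinf$,
\[
d_C(F,F_k)\longrightarrow0\quad\Longrightarrow\quad\delta(\chi(F),\chi(F_k))\longrightarrow0 .
\]
\end{definition}

\begin{definition}
For $\varphi\in\CF(\V_\infty)$ and $\xi\in\Sp$, put
\[
\ell_\xi(\varphi)=\frac1{\|\xi\|_*}\int_\R|\ECT(\varphi)(\xi,t)|\dt .
\]
We set $\Delta(\varphi,\psi)=\sup_{\xi\in\Sp}\ell_\xi(\varphi-\psi)$ if $\int\varphi\dk=\int\psi\dk$, and $\Delta(\varphi,\psi)=+\infty$ otherwise.
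\end{definition}

This is a translation invariant pseudo-extended metric. By right-continuity and Proposition \ref{p:inversion}, it vanishes only when $\varphi=\psi$. If $\varphi$ and $\psi$ have compact support and the same integral, then $\ECT(\varphi-\psi)$ is bounded and has compact support, so $\Delta(\varphi,\psi)<+\infty$.

Our strategy is as follows. In Section \ref{sec:stab} we bound $\Delta$ in terms of $d_C$. For the converse, we decompose the ECT of a function into bands of $\Sp\times\R$. Section \ref{sec:bands} attaches to each band a sheaf on $\V$, which is small if the band is thin and has at most one bar in each direction. Section \ref{sec:compact} controls the support of these sheaves. In Section \ref{sec:general} we cut the bands into thin ones and prove the main theorems.

\subsection{A stability inequality}\label{sec:stab}

\begin{proposition}\label{p:stab}
Let $F,G\in\Dinf$ with $d_C(F,G)<+\infty$. Then $\chi(F)$ and $\chi(G)$ have the same Euler integral, and for every $\xi\in\Sp$,
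\[
\ell_\xi(\chi(F)-\chi(G))\le(\nu_\xi(F)+\nu_\xi(G))\,d_C(F,G).
\]
In particular $\Delta(\chi(F),\chi(G))\le(\nu(F)+\nu(G))\,d_C(F,G)<+\infty$.
\end{proposition}

\begin{proof}
For $r\ge0$, let $W=\{(y,z)\mid\|z\|\le r,\ \xi\cdot(y+z)\le t\}$. By base change, $M^\xi_t(K_r\star F)$ is the compactly supported cohomology of $W$ with coefficients in the pullback of $F$ by $(y,z)\mapsto y$. This projection is proper on $W$, its fibers are convex, and its image is $\{\xi\cdot y\le t+r\|\xi\|_*\}$. Hence
\[
M^\xi_t(K_r\star F)\simeq M^\xi_{t+r\|\xi\|_*}(F).
\]
The morphism $\tau_r^F$ acts by restriction to $W\cap\{z=0\}$, that is, by the structure map of $M^\xi(F)$. The same argument without the condition involving $\xi$ shows that $\tau^F_r$ induces an isomorphism on $\Ho^*_c(\V;-)$.

Suppose that $F$ and $G$ are $\varepsilon$-isomorphic, and let $\rho=\varepsilon\|\xi\|_*$. Then $\tau^F_{2\varepsilon}$ factors through $K_\varepsilon\star G$. Applying $M^\xi_{t-\rho}$, we find that $M^\xi_{t+\rho}(F)\to M^\xi_{t-\rho}(F)$ factors through $M_t^\xi(G)$. The same holds with $F$ and $G$ exchanged. Lemma \ref{lem:count}, applied in each degree, gives the inequality with $\varepsilon$ in place of $d_C(F,G)$, and we take the infimum over $\varepsilon$.

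Applying $\Ho^j_c(\V;-)$ instead shows that $\Ho^j_c(\V;F)$ and $\Ho^j_c(\V;G)$ have the same dimension. By \eqref{eq:index}, the integrals agree.
\end{proof}

\subsection{The sheaf associated with a band}\label{sec:bands}

\begin{definition}
Let $X$ be $\Sp$ or $\R^{n-1}$. A \emph{band} in $X\times\R$ is a set
\[
[a,b)_C=\{(u,t)\mid u\in C,\ a(u)\le t<b(u)\},
\]
where $C\subset X$ is definable and locally closed, and $a\le b$ are continuous definable functions on $C$. We also allow $b\equiv+\infty$. The band has \emph{bounded height} if $b-a$ is bounded. A \emph{strip} in $\V$ is the image of a band of bounded height in $\R^{n-1}\times\R$ under a signed permutation of the coordinates.
\end{definition}

Bands are locally closed. Let $\theta\in\mathscr E$, and take a cell decomposition of $\Sp\times\R$ adapted to its level sets. By right-continuity, the value of $\theta$ on each graph is its value on the open region just above. Moreover, $\theta$ vanishes on the lowest regions. Hence
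\begin{equation}\label{eq:bands}
\theta=\sum_im_i1_{A_i},\qquad A_i=[a_i,b_i)_{C_i},\quad m_i\in\Z\setminus\{0\},
\end{equation}
for finitely many pairwise disjoint bands $A_i$. Disjointness gives
\begin{equation}\label{eq:L1}
\|\theta_\xi\|_{L^1}=\sum_{i\,:\,\xi\in C_i}|m_i|\,(b_i(\xi)-a_i(\xi)).
\end{equation}
So all the $A_i$ have bounded height when $\sup_\xi\|\theta_\xi\|_{L^1}<+\infty$.

For a band $A\subset\Sp\times\R$, we define
\[
Z(A)=\{(x,\xi)\in\V\times\Sp\mid(\xi,\xi\cdot x)\in A\},\qquad E(A)=\Rr p_!\,\kk_{Z(A)}[n-1],
\]
where $p$ is the projection to $\V$. The slices $Z(A)_\xi$ are half-open slabs, and $E(A)$ is their superposition.

\begin{proposition}\label{p:band}
Let $A=[a,b)_C$ be a band in $\Sp\times\R$.
\begin{enumerate}
\item The object $E(A)$ belongs to $\Dinf$, its cohomology lies in degrees $[1-n,0]$, and $\chi(E(A))=\mathscr I(1_A)$.
\item One has $\Rr\Gamma_c(\V;E(A))\simeq0$. The barcode of $M^{\xi_0}(E(A))$ is the single bar $[a(\xi_0),b(\xi_0))$ in degree $0$ if $\xi_0\in C$ and $a(\xi_0)<b(\xi_0)$. Otherwise it is empty.
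\item If $b(\xi)-a(\xi)\le2\varepsilon\|\xi\|_*$ on $C$, then $E(A)$ is $\varepsilon$-small.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $Z(A)$ is definable and locally closed. The stalk of $E(A)$ at $x$ is $\Rr\Gamma_c(Y_x;\kk)[n-1]$, where
\begin{equation}\label{eq:Y}
Y_x=\{\xi\in C\mid a(\xi)\le\xi\cdot x<b(\xi)\}.
\end{equation}
This set has dimension at most $n-1$, and we conclude by \eqref{eq:index}.

(2) We project $Z(A)$ to $\Sp$. Each nonempty fiber is the product of a half-open interval and $\R^{n-1}$, which gives the first assertion.

Next, $M^{\xi_0}_t(E(A))$ is the compactly supported cohomology of $Z(A)\cap\{\xi_0\cdot x\le t\}$, shifted by $n-1$. The fiber of this set over $\xi\in C$ is homeomorphic to
\[
\begin{cases}
[a(\xi),b(\xi))\times(-\infty,t]\times\R^{n-2}&\text{if }\xi\ne\pm\xi_0,\\
\big([a(\xi),b(\xi))\cap[-t,+\infty)\big)\times\R^{n-1}&\text{if }\xi=-\xi_0,\\
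\big([a(\xi),b(\xi))\cap(-\infty,t]\big)\times\R^{n-1}&\text{if }\xi=\xi_0.
\end{cases}
\]
In the first two cases its compactly supported cohomology vanishes, by \eqref{eq:halfopen}. Restriction to the fiber over $\xi_0$ is therefore an isomorphism, compatible with the structure maps in $t$. In the third case, the first factor is a nonempty compact interval when $a(\xi_0)\le t<b(\xi_0)$, and is empty or half-open otherwise. Restrictions between nonempty compact intervals are isomorphisms in cohomology, so we obtain the stated bar.

(3) We apply Lemma \ref{lem:small} with $I=B(0,2\varepsilon)$. For $\xi\in C$, the set $(x+I)\cap Z(A)_\xi$ equals $P\setminus Q$, where
\[
P=\{y\in x+I\mid\xi\cdot y\ge a(\xi)\}\ \supset\ Q=\{y\in x+I\mid\xi\cdot y\ge b(\xi)\}
\]
are compact and convex. So $\Rr\Gamma_c(P\setminus Q;\kk)$ is $\kk$ if $Q=\emptyset\ne P$, and is zero otherwise. If $x\in Z(A)_\xi$, the maximum of $\xi\cdot y$ on $x+I$ is $\xi\cdot x+2\varepsilon\|\xi\|_*\ge b(\xi)$, so $Q\neq\emptyset$.
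\end{proof}

The next lemma replaces these superpositions of slabs by subsets of $\V$.

\begin{lemma}\label{lem:strips}
If $A\subset\Sp\times\R$ is a band of bounded height, then $\mathscr I(1_A)$ is an integer combination of indicator functions of strips.
\end{lemma}

\begin{proof}
Write $A=[a,b)_C$. After partitioning $C$ into cells and applying a signed permutation of the coordinates, we may assume that $\xi_n\ge n^{-1/2}$ on $C$. Write $x=(x',y)\in\R^{n-1}\times\R$. The condition $(x,\xi)\in Z(A)$ then reads
\[
\xi\in C,\qquad\alpha(x',\xi)\le y<\beta(x',\xi),
\]
where $\alpha,\beta$ are definable and $0\le\beta-\alpha\le L$ for some constant $L$. By Lemma \ref{lem:rc}, applied to $\alpha(x',\cdot)$ and $\beta(x',\cdot)$, the function $\mathscr I(1_A)$ is right-continuous in $y$.

Let $E=E(A)$ and $I=[-L,L]e_n$. By Lemma \ref{lem:small}, the morphism $\kk_I\star E\to E$ is zero. Its stalk at $x$ is the restriction $\Rr\Gamma(x+I;E)\to E_x$, which is an isomorphism if $E$ has locally constant cohomology on $x+I$. In that case $E_x\simeq0$.

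Take a cell decomposition of $\R^{n-1}\times\R$ such that $E$ has locally constant cohomology on each cell. By the above, every open region between graphs on which $E$ is nonzero has height at most $2L$, and $E$ vanishes on the regions that are unbounded in $y$. By right-continuity, $\chi(E)=\mathscr I(1_A)$ takes the same value on a graph as on the region just above it. This is the required decomposition.
\end{proof}

\subsection{Compactly supported case}\label{sec:compact}

The sheaves $E(A)$ usually have unbounded support. We show here that this can be avoided for compactly supported functions. Lipschitz constants on $\Sp$ refer to the angular distance.

\begin{lemma}\label{lem:support}
Let $A=[a,b)_\Sp$, where $a$ and $b$ are $\kappa$-Lipschitz and bounded by $\kappa$ in absolute value. Then $E(A)_x\simeq0$ whenever $|x|>2\kappa$.
\end{lemma}

\begin{proof}
We must show that the set $Y_x$ of \eqref{eq:Y} has no compactly supported cohomology. If $n=1$, it is empty. If $n\ge2$, write
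\[
\xi=u\cos\alpha+\frac{x}{|x|}\sin\alpha,\qquad u\in\Sp\cap x^\perp,\quad|\alpha|\le\pi/2.
\]
On $Y_x$ we have $|\xi\cdot x|\le\kappa$, hence $|\alpha|<\pi/6$. Fix $u$. On $[-\pi/6,\pi/6]$ we have $|x|\cos\alpha>\kappa$, so the continuous functions $|x|\sin\alpha-a(\xi)$ and $|x|\sin\alpha-b(\xi)$ of $\alpha$ are strictly increasing. Both are negative at $-\pi/6$ and positive at $\pi/6$. Each fiber of the map $Y_x\to\Sp\cap x^\perp$, $\xi\mapsto u$, is therefore empty or a half-open interval. We conclude by \eqref{eq:halfopen} and base change.
\end{proof}

We will use a theorem of Kurdyka \cite{Kur92}: a bounded definable set is a finite union of definable sets $D$, each having the property that any two points of $D$ are joined by a path in $D$ of length at most a constant times their distance.

\begin{lemma}\label{lem:lipschitz}
Let $\varphi\in\CF(\V_\infty)$ have compact support and zero Euler integral. Then $\theta=\ECT(\varphi)$ has a decomposition \eqref{eq:bands} into disjoint bands in which $C_i=\Sp$ and all $a_i,b_i$ are finite and Lipschitz.
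\end{lemma}

\begin{proof}
Let $F$ be a lift of $\varphi$ supported in $\{|x|\le R\}$. For $\xi,\xi'\in\Sp$, put $\rho=R|\xi-\xi'|$. On the support of $F$,
\[
\xi\cdot x\le t-\rho\ \Longrightarrow\ \xi'\cdot x\le t\ \Longrightarrow\ \xi\cdot x\le t+\rho,
\]
and symmetrically. Lemma \ref{lem:count} thus applies to $M^\xi(F)$ and $M^{\xi'}(F)$ in each degree. With $L=2R\,\nu(F)$, it gives
\begin{equation}\label{eq:lip}
\|\theta_\xi-\theta_{\xi'}\|_{L^1}\le L|\xi-\xi'|.
\end{equation}

Partition $\Sp$ into cells $C$ such that, over each $C$, the discontinuities of $\theta_\xi$ are given by continuous definable functions $\zeta_1<\dots<\zeta_q$, and the successive values of $\theta_\xi$ do not depend on $\xi$. Fix $\xi\in C$. For $\xi'\in C$ close to $\xi$, the integer-valued functions $\theta_\xi$ and $\theta_{\xi'}$ differ at every point strictly between $\zeta_j(\xi)$ and $\zeta_j(\xi')$. So \eqref{eq:lip} gives $|\zeta_j(\xi)-\zeta_j(\xi')|\le L|\xi-\xi'|$. It follows that along any rectifiable path in $C$, the function $\zeta_j$ varies by at most $L$ times the length.

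By Kurdyka's theorem, $C$ is a finite union of definable sets $D$ on which $\zeta_j$ is Lipschitz. For $L'$ large, the formula $\xi\mapsto\inf_{\xi'\in D}(\zeta_j(\xi')+L'|\xi-\xi'|)$ extends $\zeta_j|_D$ to a definable Lipschitz function on $\Sp$. Sorting all these extensions pointwise, we obtain definable Lipschitz functions $z_1\le\dots\le z_m$ on $\Sp$ such that every discontinuity of $\theta_\xi$ is one of the $z_j(\xi)$.

The function $\theta_\xi$ is constant on each interval $[z_j(\xi),z_{j+1}(\xi))$. It vanishes before $z_1(\xi)$, and it equals $\int\varphi\dk=0$ from $z_m(\xi)$ on. By \eqref{eq:lip}, its value on $[z_j(\xi),z_{j+1}(\xi))$ is a locally constant function of $\xi$ on the open set $U_j=\{z_j<z_{j+1}\}$. For each of the finitely many nonzero values $k$ that it takes, let $W\subset U_j$ be the corresponding level set. It is definable and open, and $z_{j+1}-z_j$ vanishes on its boundary. Hence $h=1_W\,(z_{j+1}-z_j)$ is Lipschitz on $\Sp$. The bands $[z_j,z_j+h)_\Sp$, with multiplicities $k$, give the decomposition.
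\end{proof}

\subsection{General case}\label{sec:general}

\begin{proposition}\label{p:key}
Let $\varphi\in\CF(\V_\infty)$ with $\Delta(\varphi,0)<+\infty$, and let $\eta>0$. There are a constant $c$ and objects $E_\varepsilon\in\Dinf$, for $0<\varepsilon\le1$, such that:
\begin{enumerate}
\item $\chi(E_\varepsilon)=\varphi$, and the cohomology of $E_\varepsilon$ lies in degrees $[1-n,1]$;
\item $E_\varepsilon$ is $\varepsilon$-small;
\item $\nu_\xi(E_\varepsilon)\le(1+\eta)\,\ell_\xi(\varphi)/\varepsilon+c$ for every $\xi\in\Sp$;
\item if $\varphi$ has compact support, all the $E_\varepsilon$ are supported in one compact set.
\end{enumerate}
\end{proposition}

\begin{proof}
The norm need not be definable, so we approximate it. Choose finitely many points $v_k\in B(0,1)$ such that $w(\xi)=\max_k\xi\cdot v_k$ satisfies
\[
(1+\eta)^{-1}\|\xi\|_*\le w(\xi)\le\|\xi\|_*\qquad(\xi\in\Sp).
\]
The function $w$ is definable, Lipschitz and positive.

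Decompose $\theta=\ECT(\varphi)$ as in \eqref{eq:bands}, using Lemma \ref{lem:lipschitz} if $\varphi$ has compact support. By \eqref{eq:L1}, the heights $b_i-a_i$ are bounded by a constant $h$. Put $J=\lceil h/(2\varepsilon\min w)\rceil$ and
\[
a_{i,j}=\min(a_i+2j\varepsilon w,\ b_i)\quad(0\le j\le J),\qquad A_{i,j}=[a_{i,j},a_{i,j+1})_{C_i}\quad(0\le j<J).
\]
For each $i$, the bands $A_{i,j}$ partition $A_i$. Let $s_i=0$ if $m_i>0$ and $s_i=-1$ if $m_i<0$, and define
\[
E_\varepsilon=\bigoplus_i\bigoplus_{0\le j<J}E(A_{i,j})^{\oplus|m_i|}[s_i].
\]

By Proposition \ref{p:band}(1), the degrees are as stated and $\chi(E_\varepsilon)=\mathscr I(\theta)$. Since $\int\varphi\dk=0$, Proposition \ref{p:inversion} gives $\mathscr I(\theta)=\varphi$. This proves (1). Assertion (2) follows from Proposition \ref{p:band}(3). By Proposition \ref{p:band}(2) and \eqref{eq:L1},
\[
\nu_\xi(E_\varepsilon)=2\sum_{i\,:\,\xi\in C_i}|m_i|\left\lceil\frac{b_i(\xi)-a_i(\xi)}{2\varepsilon w(\xi)}\right\rceil\le\frac{\|\theta_\xi\|_{L^1}}{\varepsilon\,w(\xi)}+2\sum_i|m_i|,
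\]
which gives (3).

Finally, $2j\varepsilon\le h/\min w+2$ for all $j\le J$ and $\varepsilon\le1$. In the compactly supported case, the $a_{i,j}$ are therefore bounded and Lipschitz on $\Sp$, uniformly in $j$ and $\varepsilon$. Lemma \ref{lem:support} gives (4).
\end{proof}

\begin{theorem}\label{th:main}
For $\varphi,\psi\in\CF(\V_\infty)$, the following are equivalent.
\begin{enumerate}
\item One has $\delta(\varphi,\psi)=0$ for every $d_C$-dominated pseudo-extended metric $\delta$ on $\CF(\V_\infty)$.
\item There are lifts $F,G\in\Dinf$ of $\varphi,\psi$ with $d_C(F,G)<+\infty$.
\item For every lift $G\in\Dinf$ of $\psi$ and every $\varepsilon>0$, there is a lift $F\in\Dinf$ of $\varphi$ with $d_C(F,G)\le\varepsilon$.
\item One has $\Delta(\varphi,\psi)<+\infty$.
\item The function $\varphi-\psi$ is an integer combination of indicator functions of strips.
\end{enumerate}
Moreover, a pseudo-extended metric on $\CF(\V_\infty)$ is $d_C$-dominated if and only if it vanishes on all such pairs.
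\end{theorem}

\begin{proof}
Assume (4). Let $G$ be a lift of $\psi$, and let $E_\varepsilon$ be given by Proposition \ref{p:key} for $\varphi-\psi$. Then $G\oplus E_\varepsilon$ is a lift of $\varphi$ at distance at most $\varepsilon$ from $G$, which proves (3). The sequence $F_k=G\oplus E_{1/k}$ is uniformly bounded and converges to $G$. For a dominated $\delta$, the constant sequence $\delta(\chi(G),\chi(F_k))=\delta(\psi,\varphi)$ thus tends to $0$, which proves (1). Assertion (5) follows from Proposition \ref{p:inversion}, the decomposition \eqref{eq:bands} and Lemma \ref{lem:strips}.

Clearly (3) implies (2). By Lemma \ref{lem:small}, the sheaf $\kk_Z$ of a strip $Z$ is $\varepsilon$-small for some $\varepsilon$. Adding shifts of such sheaves to a lift of $\psi$ shows that (5) implies (2). Proposition \ref{p:stab} shows that (2) implies (4).

Now let $\delta$ vanish on all pairs satisfying (4). If $d_C(F,F_k)\to0$, then $\Delta(\chi(F),\chi(F_k))$ is finite for large $k$, so $\delta(\chi(F),\chi(F_k))=0$ for large $k$. Hence $\delta$ is dominated. This applies to
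\begin{equation}\label{eq:delta0}
\delta_0(\varphi,\psi)=\begin{cases}0&\text{if }\Delta(\varphi,\psi)<+\infty,\\1&\text{otherwise,}\end{cases}
\end{equation}
so (1) implies (4). The last assertion follows as well.
\end{proof}

By Proposition \ref{p:key}(4), when $\varphi$ and $\psi$ have compact support, the proof that (4) implies (1) uses only compactly supported sheaves. We thus recover \cite[Theorem 3.11]{Ber23}. Condition (5) shows that continuity need not be assumed for complexes at all.

\begin{corollary}
Let $\delta$ satisfy the condition of Definition \ref{def:dom} only when $F$ and the $F_k$ are concentrated in degree $0$. Then $\delta(\varphi,\psi)=0$ for all nonnegative $\varphi,\psi\in\CF(\V_\infty)$ with $\Delta(\varphi,\psi)<+\infty$.
\end{corollary}

\begin{proof}
By (5), we have $\varphi+\sigma=\psi+\sigma'$, where $\sigma$ and $\sigma'$ are sums of indicator functions of strips. A strip is a finite disjoint union of strips of arbitrarily small height. By Lemma \ref{lem:small}, $\sigma$ therefore has an $\varepsilon$-small lift in degree $0$ for every $\varepsilon>0$. Since $\varphi$ has a lift in degree $0$, we get $\delta(\varphi,\varphi+\sigma)=0$. Likewise $\delta(\psi,\psi+\sigma')=0$.
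\end{proof}

We now come to the quantitative form of the result.

\begin{theorem}\label{th:exact}
For all $\varphi,\psi\in\CF(\V_\infty)$,
\[
\Delta(\varphi,\psi)=\inf\ (\nu(F)+\nu(G))\,d_C(F,G),
\]
where the infimum is over the lifts $F,G\in\Dinf$ of $\varphi,\psi$ with $d_C(F,G)<+\infty$, and $\inf\emptyset=+\infty$. If $\varphi$ and $\psi$ have compact support, the same holds with the infimum over compactly supported lifts.
\end{theorem}

\begin{proof}
Proposition \ref{p:stab} shows that $\Delta(\varphi,\psi)$ is at most the infimum. For the converse, assume that $\Delta(\varphi,\psi)<+\infty$. Fix $\eta>0$ and a lift $G$ of $\psi$, with compact support if $\psi$ has compact support. Put $F=G\oplus E_\varepsilon$, where $E_\varepsilon$ is given by Proposition \ref{p:key} for $\varphi-\psi$. With $c'=c+2\nu(G)$, we have
\begin{equation}\label{eq:cost}
d_C(F,G)\le\varepsilon,\qquad\nu(F)+\nu(G)\le(1+\eta)\,\Delta(\varphi,\psi)/\varepsilon+c'.
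\end{equation}
Multiply these inequalities, and let $\varepsilon\to0$ and then $\eta\to0$. If $\varphi$ and $\psi$ have compact support, so does $F$.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $\omega:\Z_{\ge0}\to[0,+\infty)$ be nondecreasing, with $\gamma=\liminf_{m\to\infty}\omega(m)/m$ finite. Let $\delta$ be a pseudo-extended metric on $\CF(\V_\infty)$ such that
\begin{equation}\label{eq:weighted}
\delta(\chi(F),\chi(G))\le\omega(\nu(F)+\nu(G))\,d_C(F,G)
\end{equation}
for all $F,G\in\Dinf$ at finite distance. Then $\delta(\varphi,\psi)\le\gamma\,\Delta(\varphi,\psi)$ whenever $\Delta(\varphi,\psi)<+\infty$. In particular:
\begin{enumerate}
\item $\Delta$ is the largest pseudo-extended metric satisfying \eqref{eq:weighted} with $\omega(m)=m$;
\item if $\omega(m)=o(m)$, then $\delta$ vanishes on every pair with $\Delta(\varphi,\psi)<+\infty$.
\end{enumerate}
The same statements hold with all functions and sheaves compactly supported.
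\end{corollary}

\begin{proof}
We may assume that $0<\Delta(\varphi,\psi)<+\infty$. For a large integer $m$, take $\varepsilon=(1+\eta)\Delta(\varphi,\psi)/(m-c')$ in \eqref{eq:cost}. Then $\nu(F)+\nu(G)\le m$, and so
\[
\delta(\varphi,\psi)\le(1+\eta)\,\Delta(\varphi,\psi)\,\frac{\omega(m)}{m-c'}.
\]
Take the lower limit in $m$, and let $\eta\to0$. For (1), note also that $\Delta$ satisfies \eqref{eq:weighted} with $\omega(m)=m$, by Proposition \ref{p:stab}.
\end{proof}

\subsection{The invariants at infinity}

Let $\mathscr N$ be the subgroup of those $\varphi\in\CF(\V_\infty)$ with $\Delta(\varphi,0)<+\infty$. By Theorem \ref{th:main}, the dominated pseudo-extended metrics are exactly the pullbacks of arbitrary pseudo-extended metrics on $\CF(\V_\infty)/\mathscr N$. Let $\mathscr E_b\subset\mathscr E$ be the subgroup defined by $\sup_\xi\|\theta_\xi\|_{L^1}<+\infty$.

\begin{proposition}
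The map $\varphi\mapsto(\int\varphi\dk,\ECT(\varphi))$ is an isomorphism from $\CF(\V_\infty)$ onto $\Z\oplus\mathscr E$. It induces an isomorphism
\[
\CF(\V_\infty)/\mathscr N\simeq\Z\oplus\mathscr E/\mathscr E_b .
\]
This group is $\Z^3$ if $n=1$, and has uncountable rank if $n\ge2$.
\end{proposition}

\begin{proof}
The map is injective by Proposition \ref{p:inversion}. It sends $1_\V$ to $((-1)^n,0)$. By Proposition \ref{p:band}, it sends $\mathscr I(1_A)$ to $(0,1_A)$ for every band $A$, so it is surjective by \eqref{eq:bands}. By definition, $\mathscr N$ corresponds to $0\oplus\mathscr E_b$. For $n=1$, the values at $+\infty$ in the two directions identify $\mathscr E/\mathscr E_b$ with $\Z^2$. For $n\ge2$, see Example \ref{ex:parabolas}.
\end{proof}

\begin{example}\label{ex:rays}
Let $v\ne0$, and let $\varphi$ and $\psi$ be the indicator functions of the opposite rays $\R_{\ge0}v$ and $\R_{\le0}v$. Both have Euler integral $0$. If $\xi\cdot v>0$, then $\ECT(\varphi)(\xi,\cdot)=1_{[0,+\infty)}$ and $\ECT(\psi)(\xi,\cdot)=0$. So the dominated pseudo-metric $\delta_0$ of \eqref{eq:delta0} separates $\varphi$ from $\psi$, and the conjecture of \cite[Section 5]{Ber23} fails for every $n\ge1$.

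This does not depend on how the conjecture is read. One can extend $\delta_0$ to all constructible functions, by letting it vanish exactly when the difference lies in $\mathscr N$, and the extension is dominated in the original sense of \cite{Ber23}. Using the non-proper Euler integral of \cite{Sch20} does not help either, since it equals $1$ on both rays.
\end{example}

\begin{example}\label{ex:parabolas}
Let $n\ge2$. For $c>0$, let $\varphi_c$ be the indicator function of the half-parabola $\{s^2e_1+cse_2\mid s\ge0\}$. All these curves have Euler integral $0$ and the same direction at infinity. For fixed $\xi$ and large $t$, the value $\ECT(\varphi_c)(\xi,t)$ is $1$ if $\xi_1s^2+c\xi_2s\to+\infty$ as $s\to+\infty$, and is $0$ otherwise. This does not depend on $c$, so $\ell_\xi(\varphi_c-\varphi_{c'})$ is finite for every $\xi$. However, if $\xi_1>0>\xi_2$, then
\[
\ECT(\varphi_c)(\xi,\cdot)=1_{[-c^2u,+\infty)},\qquad u=\xi_2^2/(4\xi_1).
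\]
Letting $u\to+\infty$ shows that no nontrivial integer combination of the $\varphi_c$ lies in $\mathscr N$. So the $\varphi_c$ are linearly independent in the quotient, and the uniformity in $\xi$ cannot be dropped from Theorem \ref{th:main}.
\end{example}

To complete the picture, we consider the group $\CF(\V)$ and the category $\D^b_{\R c}(\kk_\V)$ of all constructible functions and sheaves, with no condition at infinity. Here no invariant survives.

\begin{proposition}\label{p:swindle}
Let $\delta$ be a pseudo-extended metric on $\CF(\V)$ that satisfies the condition of Definition \ref{def:dom} for all objects of $\D^b_{\R c}(\kk_\V)$. Then $\delta=0$.
\end{proposition}

\begin{proof}
Let $v=e_1/\|e_1\|$ and
\[
L^\pm_\varepsilon=\bigoplus_{j\ge0}\kk_{\pm[j\varepsilon,(j+1)\varepsilon)v}\ \oplus\ \bigoplus_{j\ge0}\kk_{\pm(j\varepsilon,(j+1)\varepsilon]v}[1].
\]
These sums are locally finite, so $L^\pm_\varepsilon$ is constructible, and $\chi(L^\pm_\varepsilon)=1_{\{0\}}$. Each summand is $\varepsilon$-small by Lemma \ref{lem:small}. Convolution commutes with these direct sums, so $L^\pm_\varepsilon$ is $\varepsilon$-small.

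Let $\varphi\in\CF(\V)$, choose a lift $F\in\D^b_{\R c}(\kk_\V)$ \cite[Theorem 9.7.1]{KS90}, and put
\[
E_\varepsilon=(F_{\{x_1\ge0\}}\star L^+_\varepsilon)\oplus(F_{\{x_1<0\}}\star L^-_\varepsilon).
\]
In both convolutions the sum map is proper on the supports. So $E_\varepsilon$ is constructible, and $\chi(E_\varepsilon)=\varphi$ by base change and \eqref{eq:index}. The $E_\varepsilon$ are uniformly bounded, and they are $\varepsilon$-small by associativity of convolution. Hence $\delta(0,\varphi)=0$.
\end{proof}

\section{Consequences for Topological Data Analysis}\label{sec:tda}

In \cite[Section 4]{Ber23}, the compactly supported theorem is transferred to constructible, compactly generated persistence modules. We give here the counterpart of Theorem \ref{th:main} for modules with no compactness or constructibility assumption. The shift of persistence modules is an exact functor, so the slicing can be done directly and the proofs are elementary.

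\subsection{Additive invariants of persistence modules}

A persistence module with $d$ parameters is a functor $M$ from the poset $(\R^d,\le)$ to $\kk$-vector spaces. Put $\one=(1,\dots,1)$ and $M[r](x)=M(x+r\one)$. For $r\ge0$, let $\tau_r:M\to M[r]$ be the structure morphism. An $r$-interleaving of $M$ and $N$ is a pair $f:M\to N[r]$, $g:N\to M[r]$ with $g[r]\circ f=\tau_{2r}$ and $f[r]\circ g=\tau_{2r}$. The interleaving distance $d_I(M,N)$ is the infimum of such $r$ \cite{Les15}. We say that $K$ is \emph{$r$-trivial} if $\tau_r=0$ on $K$. In that case $d_I(L\oplus K,L)\le r/2$ for every $L$.

\begin{definition}
Let $\mathscr A$ be a class of persistence modules closed under isomorphisms and finite direct sums. Let $(G,+)$ be an abelian group with a pseudo-extended metric $\delta$. A map $\lambda:\mathscr A\to G$ is a \emph{continuous additive invariant} if it is additive on short exact sequences with terms in $\mathscr A$, and if $d_I(M,M_k)\to0$ in $\mathscr A$ implies $\delta(\lambda(M),\lambda(M_k))\to0$. No compatibility between $\delta$ and the group law is assumed.
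\end{definition}

\begin{lemma}\label{lem:slice}
Let $\lambda$ be a continuous additive invariant on $\mathscr A$, and let $K\in\mathscr A$ be $r$-trivial for some $r$. For $\varepsilon>0$ and $j\ge0$, let $K_\varepsilon^j$ be the image of $K[-j\varepsilon]\to K$. Assume that all $K^j_\varepsilon$ and $K^j_\varepsilon/K_\varepsilon^{j+1}$ belong to $\mathscr A$. Then $\delta(\lambda(L\oplus K),\lambda(L))=0$ for every $L\in\mathscr A$.
\end{lemma}

\begin{proof}
The $K^j_\varepsilon$ form a decreasing filtration of $K$, and they vanish once $j\varepsilon\ge r$. The module $Q_\varepsilon=\bigoplus_jK^j_\varepsilon/K^{j+1}_\varepsilon$ is $\varepsilon$-trivial. Thus $\lambda(L\oplus Q_\varepsilon)=\lambda(L\oplus K)$ for every $\varepsilon$, while $d_I(L\oplus Q_\varepsilon,L)\to0$.
\end{proof}

\begin{theorem}
Let $\mathscr A$ be closed under finite direct sums, kernels, cokernels and shifts, and let $\lambda$ be a continuous additive invariant on $\mathscr A$. If $M,N\in\mathscr A$ and $d_I(M,N)<+\infty$, then $\delta(\lambda(M),\lambda(N))=0$.
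\end{theorem}

\begin{proof}
Let $u:X\to Y$ be a morphism in $\mathscr A$ whose kernel and cokernel are $r$-trivial for some $r$. Then $\lambda(X)=\lambda(\operatorname{im}u\oplus\ker u)$ and $\lambda(Y)=\lambda(\operatorname{im}u\oplus\operatorname{coker}u)$. By Lemma \ref{lem:slice}, both are at distance zero from $\lambda(\operatorname{im}u)$, so $\delta(\lambda(X),\lambda(Y))=0$.

If $(f,g)$ is an $r$-interleaving of $M$ and $N$, then $f:M\to N[r]$ and $\tau_r:N\to N[r]$ both have $2r$-trivial kernel and cokernel. The theorem follows by the triangle inequality.
\end{proof}

This applies, for instance, to all modules, to pointwise finite-dimensional modules, and to finitely presented modules.

\subsection{Finitely encoded modules}

Following Miller \cite{Mil20}, a module is \emph{finitely encoded} if it is the pullback of a pointwise finite-dimensional module on a finite poset $P$ by an order-preserving map $\pi:\R^d\to P$. Any two such modules can be encoded by the same map, by taking the product. For these modules the classification is complete, with diagonal lines playing the role of linear forms.

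\begin{theorem}
Let $M$ and $N$ be finitely encoded. One has $\delta(\lambda(M),\lambda(N))=0$ for every continuous additive invariant $\lambda$ of finitely encoded modules if and only if
\begin{equation}\label{eq:hilbert}
\sup_{x\in\R^d}\int_\R|\dim M(x+t\one)-\dim N(x+t\one)|\dt<+\infty .
\end{equation}
\end{theorem}

\begin{proof}
A line $x+\R\one$ is cut by the fibers of an encoding $\pi$ into at most $|P|$ intervals. So the restrictions of a finitely encoded module to these lines have finite barcodes of uniformly bounded size. By Lemma \ref{lem:count}, two such modules at finite interleaving distance satisfy \eqref{eq:hilbert}. Let $G$ be the group generated by the dimension functions of finitely encoded modules, modulo those functions whose $L^1$ norms on diagonal lines are uniformly bounded. Give $G$ the discrete metric. Then the class of $\dim M$ in $G$ is a continuous additive invariant, and it separates every pair that violates \eqref{eq:hilbert}.

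Conversely, assume that the supremum in \eqref{eq:hilbert} is less than some $r<+\infty$, and let $\pi:\R^d\to P$ encode both modules. For $p\in P$, the fiber $Z_p=\pi^{-1}(p)$ is the difference of the upsets $U_p=\pi^{-1}(\{q\ge p\})$ and $\pi^{-1}(\{q>p\})$. For any difference of upsets $Z$, the indicator module $\kk_Z$ is finitely encoded. Let $m_p$ and $n_p$ be the dimensions of $M$ and $N$ on $Z_p$. Filtering along a linear extension of $P$ gives
\[
\lambda(M)=\sum_pm_p\,\lambda(\kk_{Z_p}),\qquad\lambda(N)=\sum_pn_p\,\lambda(\kk_{Z_p}).
\]

If $m_p\ne n_p$, each diagonal line meets $Z_p$ in an interval of length less than $r$, so $K=\kk_{Z_p}$ is $r$-trivial. The module $K^j_\varepsilon$ is the indicator module of $Z_p\cap(U_p+j\varepsilon\one)$. These modules and their successive quotients are indicator modules of differences of upsets, so Lemma \ref{lem:slice} applies to $K$. Removing such summands one at a time shows that $\lambda(M)$ and $\lambda(N)$ are both at distance zero from $\sum_p\min(m_p,n_p)\lambda(\kk_{Z_p})$.
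\end{proof}

\section{Discussion and further work}

The part of the local Euler characteristic that is continuous for the convolution distance is now known for each of the three usual classes of constructible sheaves. It is the Euler integral for compact supports \cite{Ber23}. It is the class in $\Z\oplus\mathscr E/\mathscr E_b$ for sheaves constructible up to infinity. It is zero if nothing is assumed at infinity. In the first two cases, Theorem \ref{th:exact} shows that the whole function becomes stable once the size of the barcodes is taken into account, and that the optimal metric is a distance between Euler characteristic transforms already used in shape analysis. Propositions \ref{p:stab} and \ref{p:key} show moreover that one family of lifts is nearly optimal in all directions at the same time.

Our proofs rely on the linear structure of $\V$, through half-spaces and the inversion formula. Petit and Schapira \cite{PS20} extended the convolution distance to a large class of metric spaces, including Riemannian manifolds under suitable hypotheses. We do not know what replaces $\Delta$ in that setting.

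\end{document}
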